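\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\parskip \medskipamount
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Lt}{\mathcal{L}}
\newcommand{\La}{\mathcal{L}_{\alpha}}
\newcommand{\X}{X^{\mathrm{exc}}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{The height and diameter of stable looptrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the laws of the height and the diameter of the stable looptree $\La$ of Curien and Kortchemski, for every $\alpha\in(1,2)$. We show that the whole profile of distances from the root is distributed as the occupation measure of half a stable excursion, so that the height is governed by a Mittag-Leffler function. We then prove that $\La$ has a unique central loop, and use it to compute a Laplace transform that characterises the diameter. The answer is the sum of a term of Szekeres type and a term with no counterpart for trees, which we obtain from an explicit Riccati equation. As a consequence, we find the exact exponential rates of the upper and lower tails of both quantities.
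\end{abstract}

\section{Introduction}
The stable looptree $\La$, $\alpha\in(1,2)$, is a random compact metric space made of countably many circles arranged in a tree-like pattern. It was constructed by Curien and Kortchemski \cite{CK14} from a normalised excursion $\X$ of a spectrally positive $\alpha$-stable process, with one circle for each jump. It is the scaling limit of heavy-tailed discrete looptrees and dissections \cite{CK14}, of percolation boundaries in random triangulations \cite{CK15} and of outerplanar maps \cite{SS19}, and it underlies the scaling limit of planar maps with large faces \cite{CMR25}.

For random trees, the laws of the height and the diameter are classical. In the Brownian case they are due to R\'enyi and Szekeres \cite{RS67} and Szekeres \cite{Sze83}; see also Aldous \cite{Ald91} and the continuum derivation of Wang \cite{Wan15}. Duquesne and Wang \cite{DW17} solved the same problem for stable trees. For looptrees, the dimension \cite{CK14}, the volume growth \cite{Arc20,Arc21} and general invariance principles \cite{Kha22,KM24} are available, but to our knowledge the laws of the height and the diameter were not known for any $\alpha$. In this article we find both.

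We write $d$, $\nu$ and $\rho$ for the metric, the mass measure and the root of $\La$, and put
\[
H_\alpha=\max_{x}d(\rho,x),\qquad D_\alpha=\max_{x,y}d(x,y).
\]
The stable process is normalised by $\E[e^{-\lambda X_t}]=e^{t\lambda^\alpha}$. For $q\in\R$ and $x>0$, let
\[
W_q(x)=x^{\alpha-1}E_{\alpha,\alpha}(qx^\alpha)=\sum_{k\ge0}\frac{q^kx^{\alpha(k+1)-1}}{\Gamma(\alpha(k+1))},\qquad v_q(x)=\frac{W_q'(x)}{W_q(x)},
\]
and let $W_q=0$ on $(-\infty,0]$. We also set
\[
\mathsf n(ds)=\frac{ds}{\alpha\Gamma(1-1/\alpha)\,s^{1+1/\alpha}},\qquad \Pi(d\ell)=\frac{d\ell}{\Gamma(-\alpha)\,\ell^{1+\alpha}}.
\]
Our first result describes all distances from the root at once.

\begin{theorem}\label{thm:height}
As random measures on $[0,\infty)$,
\[
\int_{\La}\delta_{2d(\rho,x)}\,\nu(dx)\overset{(d)}{=}\int_0^1\delta_{\X_t}\,dt .
\]
In particular $2H_\alpha\overset{(d)}{=}\sup\X$. For all $q\ge0$ and $x>0$,
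\begin{equation}\label{eq:height}
\int_0^\infty e^{-qs}\,\Pb\big(H_\alpha>xs^{-1/\alpha}\big)\,\mathsf n(ds)=v_q(2x)-q^{1/\alpha},
\end{equation}
and $\E[H_\alpha]=\frac\alpha2\,\Gamma(2-\frac1\alpha)$.
\end{theorem}

The version of this identity for a single uniform point can be read from the description of ancestral lines in \cite[Proposition 3.1]{CK14}, and the law of $\sup\X$ comes from classical fluctuation theory. What is new is the identity for the entire profile, which gives access to its endpoint.

The diameter is harder. A tree has diameter at most $\delta$ exactly when it fits in a ball of radius $\delta/2$, and the results quoted above rest on this fact. It fails already for a circle. We replace the centre of a tree by a loop. Call \emph{branches} of a loop the subspaces grafted onto it, including the one containing $\rho$, and measure the height of a branch from its grafting point.

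\begin{theorem}\label{thm:central}
Almost surely, exactly one loop of $\La$ has all of its branches of height less than $D_\alpha/2$.
\end{theorem}

We call it the \emph{central loop}. To state the law of the diameter, fix $q\ge0$ and $c,\lambda>0$, and write $V(y)=v_q(2y)$. We will see that the Riccati equation
\begin{equation}\label{eq:riccati}
R'(y)=2\big(\lambda+V(y)+V(c-y)\big)R(y)-2R(y)^2+V'(y),\qquad c/2\le y<c,
\end{equation}
has a unique bounded solution $R_\lambda$, and that there is a continuous function $T_q(\cdot,c)$ with
\begin{equation}\label{eq:T}
\int_0^\infty e^{-\lambda L}\,T_q(L,c)\,dL=\frac{\partial}{\partial\lambda}\log\Big(\lambda+2V(c/2)-2R_\lambda(c/2)\Big),\qquad\lambda>0.
\end{equation}
For $c\le0$ we set $T_q(L,c)=0$.

\begin{theorem}\label{thm:diam}
For all $q\ge0$ and $\delta>0$,
\begin{align*}
\int_0^\infty e^{-qs}\,\Pb\big(D_\alpha>\delta s^{-1/\alpha}\big)\,\frac{\mathsf n(ds)}{s}
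={}&\int_{q^{1/\alpha}}^{v_q(\delta)}(w^\alpha-q)\,dw\\
&+\int_0^\infty\Big(e^{-\ell v_q(\delta)}-T_q\big(\tfrac\ell2,\delta-\tfrac\ell2\big)\Big)\frac{\Pi(d\ell)}{\ell}.
\end{align*}
\end{theorem}

Taking $\delta=1$ and letting $q$ vary, this characterises the law of $D_\alpha$. If we formally put $\alpha=2$, then $\Pi$ vanishes, $v_q(\delta)=\sqrt q\coth(\sqrt q\,\delta)$, and the first term is a Laplace-transformed version of Szekeres' law. The second term measures the failure of the tree argument. We do not have an elementary expression for it: even when $q=0$, equation \eqref{eq:riccati} linearises to a spheroidal wave equation (Remark \ref{rmk:linear}). The decomposition behind the formula nevertheless gives exact tail rates. Let $\lambda_\alpha$ be the smallest positive zero of $\lambda\mapsto E_{\alpha,\alpha}(-\lambda)$.

\begin{theorem}\label{thm:tails}
As $x\to\infty$,
\[
-\log\Pb(H_\alpha>x)\sim-\log\Pb(D_\alpha>x)\sim(\alpha-1)\Big(\frac{2x}{\alpha}\Big)^{\frac{\alpha}{\alpha-1}}.
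\]
As $x\downarrow0$,
\[
-\log\Pb(2H_\alpha\le x)\sim-\log\Pb(D_\alpha\le x)\sim\lambda_\alpha x^{-\alpha}.
\]
\end{theorem}

The diameter is continuous for the Gromov--Hausdorff topology, so these results also identify the limit law of the diameter in each of the discrete models converging to $\La$.

The paper is organised as follows. Section \ref{sec:prelim} collects what we need about stable processes and looptrees. In Section \ref{sec:height} we prove Theorem \ref{thm:height} by folding every loop in half. In Section \ref{sec:central} we decompose the looptree around a loop and prove Theorem \ref{thm:central}. Section \ref{sec:diam} contains the proof of Theorem \ref{thm:diam}, whose main step turns a constraint between antipodal points of a circle into a gas of non-overlapping arcs. Theorem \ref{thm:tails} is proved in Section \ref{sec:tails}. The letter $C$ denotes a finite constant whose value may change from line to line.

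\section{Preliminaries}\label{sec:prelim}
\subsection{Stable excursions and scale functions}
The process $X$ has L\'evy measure $\Pi$, so that
\begin{equation}\label{eq:LK}
\int_0^\infty(e^{-\lambda\ell}-1+\lambda\ell)\,\Pi(d\ell)=\lambda^\alpha .
\end{equation}
Let $\N$ be the It\^o measure of the excursions of $X$ above its infimum, with minus the infimum as local time \cite{Ber96}. Under $\N$ the duration $\sigma$ has distribution $\mathsf n$, and $\N[1-e^{-q\sigma}]=q^{1/\alpha}$. Given $\sigma=s$, the excursion is distributed as $s^{1/\alpha}\X_{\cdot/s}$.

\begin{lemma}\label{lem:W}
Let $q\ge0$ and $x>0$.
\begin{enumerate}[(i)]
\item $\N\big[1-e^{-q\sigma}\one\{\sup X\le x\}\big]=v_q(x)$. In particular, $v_q$ decreases to $q^{1/\alpha}$.
\item $\int_0^\infty\big(W_q(x-\ell)-W_q(x)+\ell W_q'(x)\big)\Pi(d\ell)=qW_q(x)$.
\item As $x\to\infty$, $v_1(x)-1=e^{-x+o(x)}$ and $|v_1'(x)|=O(e^{-x})$.
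\end{enumerate}
\end{lemma}
\begin{proof}
These facts are standard. The Laplace transform of $W_q$ is $1/(\lambda^\alpha-q)$, so $W_q$ is the scale function of $-X$. If $\tau_a$ is the hitting time of $-a$, the two-sided exit formula \cite[Theorem 1]{Ber97} reads
\[
\E\big[e^{-q\tau_a};\ \textstyle\sup_{[0,\tau_a]}X\le b\big]=W_q(b)/W_q(a+b).
\]
By excursion theory the left side is $\exp(-\int_b^{a+b}\N[1-e^{-q\sigma}\one\{\sup X\le x\}]\,dx)$, which gives (i).

For (ii), apply term by term the analytically continued beta integral
\[
\int_0^\infty\big((x-\ell)_+^\beta-x^\beta+\beta\ell x^{\beta-1}\big)\Pi(d\ell)=\frac{\Gamma(\beta+1)}{\Gamma(\beta+1-\alpha)}\,x^{\beta-\alpha},\qquad\beta>0.
\]
The term $\beta=\alpha-1$ gives zero, and all other integrands are non-negative.

For (iii), move the contour of the Laplace inversion onto the negative half-line. This gives $W_1(x)=e^x/\alpha-u(x)$, where
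\[
u(x)=\frac{|\sin\pi\alpha|}{\pi}\int_0^\infty\frac{r^\alpha e^{-rx}}{|r^\alpha e^{i\pi\alpha}-1|^2}\,dr .
\]
Thus $v_1-1=(u-u')/W_1$. For large $x$, the function $u-u'$ is of order $x^{-1-\alpha}$ and has bounded derivative.
\end{proof}

\subsection{Stable looptrees}\label{sec:looptrees}
Let $(X_t)_{0\le t\le\sigma}$ be an excursion. To a jump of size $\Delta_u$ at time $u$, associate the circle $C_u=\R/\Delta_u\Z$ with its length metric. Define $\pi_u(t)\in C_u$ by
\[
\pi_u(t)=\inf_{[u,t]}X-X_{u-}\quad\text{if $t\ge u$ and this quantity is non-negative,}
\]
and $\pi_u(t)=0$ otherwise. The pseudo-distance of \cite[Section 2.3]{CK14} can be written as
\begin{equation}\label{eq:d}
d(s,t)=\sum_u d_{C_u}\big(\pi_u(s),\pi_u(t)\big).
\end{equation}
The looptree $\Lt$ is the quotient of $[0,\sigma]$ by $\{d=0\}$. It is compact, it is rooted at the image $\rho$ of $0$, and the image $\nu$ of Lebesgue measure has full support. The excursion $\X$ gives $\La$. Under $\N$, we write $H$ and $D$ for the height and the diameter of $\Lt$. By scaling, the left side of \eqref{eq:height} is $\N[e^{-q\sigma};H>x]$, and the left side in Theorem \ref{thm:diam} is $\N[\sigma^{-1}e^{-q\sigma};D>\delta]$.

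We recall the geometry that follows from this definition. Each $C_u$ embeds isometrically in $\Lt$ as a \emph{loop}, and $\pi_u$ induces a projection $\Lt\to C_u$. The \emph{branches} of $C_u$ are the fibres of $\pi_u$ that are not single points, each rooted at its point on $C_u$. Every other loop lies in one branch of $C_u$, and
\[
d(y,z)=d(y,\pi_uy)+d(\pi_uy,\pi_uz)+d(\pi_uz,z)\qquad\text{whenever }\pi_uy\ne\pi_uz .
\]
Let $u'$ be the first time after $u$ at which $X$ returns to $X_{u-}$. The branch at $0\in C_u$ is coded by $X$ with the interval $[u,u')$ cut out. The other branches are coded by the excursions of $X|_{[u,u']}$ above its running infimum, the excursion at level $X_{u-}+s$ being grafted at $s$.

We say that $C_u$ is \emph{between} $y$ and $z$ if $\pi_uy\neq\pi_uz$. Such loops are linearly ordered from $y$ to $z$, and the open intervals
\[
I_u(y,z)=\big(d(y,\pi_uy),\,d(y,\pi_uz)\big)
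\]
are disjoint. By \eqref{eq:d} their lengths sum to $d(y,z)$. Hence the set $K(y,z)=[0,d(y,z)]\setminus\bigcup_uI_u(y,z)$ is Lebesgue-null. For every $x\in\Lt$, so is the countable union
\begin{equation}\label{eq:S}
S(x)=\bigcup_uK(x,\pi_ux).
\end{equation}

\subsection{Discrete approximation and re-rooting}
For a plane tree $\tau$, let $\mathsf{Loop}'(\tau)$ be the graph on the vertices of $\tau$ in which every vertex $v$ with $k\ge1$ children forms a cycle $v,v1,\dots,vk$ of length $k+1$. The value of the \L ukasiewicz path at a vertex is the total number of right siblings of that vertex and of its ancestors.

Let $\tau_n$ be a Galton--Watson tree conditioned to have $n$ vertices, whose offspring law is critical and aperiodic with tail asymptotic to a multiple of $k^{-\alpha}$. We use the following known results.

\begin{proposition}\label{prop:known}
There is a sequence $a_n$ of order $n^{1/\alpha}$ such that (i) and (ii) hold.
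\begin{enumerate}[(i)]
\item \cite{Duq03} The \L ukasiewicz path of $\tau_n$, with time divided by $n$ and space by $a_n$, converges in law to $\X$ in the Skorohod topology. Also $\mathrm{Height}(\tau_n)/a_n\to0$ in probability.
\item \cite[Theorem 4.1]{CK14} The graph $\mathsf{Loop}'(\tau_n)$, with distances divided by $a_n$ and the uniform probability measure, converges in law to $\La$ in the pointed Gromov--Hausdorff--Prohorov topology. (For the convergence of the measures, see \cite[Proposition 4.6]{Arc21} and \cite[Sections 3.3 and 5.2]{Arc20}.)
\item \cite[Remark 4.6]{CK14} Re-rooting $\La$ at a point sampled from $\nu$ preserves its law.
\end{enumerate}
\end{proposition}

\section{Distances from the root}\label{sec:height}
\begin{proof}[Proof of Theorem \ref{thm:height}]
Let $v$ be a vertex of a plane tree $\tau$ with $k$ children. List them in the order $v1,vk,v2,v(k-1),\dots$ and give them ranks $0,1,\dots,k-1$ in this order. In $\mathsf{Loop}'(\tau)$, the child of rank $r$ is at distance $\lfloor r/2\rfloor+1$ from $v$.

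At every vertex, rearrange the children, together with their subtrees, so that the child of rank $r$ has exactly $r$ right siblings. Call the resulting tree $\tau^{\mathrm f}$, and let $w^{\mathrm f}$ be the image of a vertex $w$. The map $\tau\mapsto\tau^{\mathrm f}$ is a bijection of plane trees that preserves the number of children of each vertex. Therefore $\tau_n^{\mathrm f}$ has the same law as $\tau_n$.

Let $Z^{\mathrm f}$ be the \L ukasiewicz path of $\tau^{\mathrm f}$. The distance from the root to $w$ in $\mathsf{Loop}'(\tau)$ and the value $Z^{\mathrm f}(w^{\mathrm f})$ are both sums along the ancestral line of $w$. Since $2(\lfloor r/2\rfloor+1)-r\in\{1,2\}$,
\[
0\le2d_{\mathsf{Loop}'(\tau)}(\varnothing,w)-Z^{\mathrm f}(w^{\mathrm f})\le2\,\mathrm{Height}(\tau)\qquad\text{for all }w\in\tau.
\]
For $\tau=\tau_n$, it follows that the Prohorov distance between
\[
\frac1n\sum_{w}\delta_{2d(\varnothing,w)/a_n}\qquad\text{and}\qquad\frac1n\sum_w\delta_{Z^{\mathrm f}(w^{\mathrm f})/a_n}
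\]
tends to zero in probability. By Proposition \ref{prop:known}(ii) and (i) respectively, these measures converge in law to the two sides of the claimed identity.

Since $\nu$ has full support and $\X$ is right-continuous, the suprema of the supports of the two limits are $2H_\alpha$ and $\sup\X$. By scaling, $(\sigma,2H)$ and $(\sigma,\sup X)$ have the same distribution under $\N$. Lemma \ref{lem:W}(i) now gives
\begin{equation}\label{eq:NH}
\N\big[1-e^{-q\sigma}\one\{2H\le x\}\big]=v_q(x),\qquad\N\big[e^{-q\sigma};\,2H\in dx\big]=-v_q'(x)\,dx,
\end{equation}
and \eqref{eq:height} follows. At $q=0$, equation \eqref{eq:height} reads $\E[H_\alpha]/(\Gamma(1-1/\alpha)x)=(\alpha-1)/(2x)$, which gives the mean.
\end{proof}

\section{Decomposition around the central loop}\label{sec:central}
\subsection{The looptree seen from one of its loops}
Under $\Pb_\ell$, let $\mathcal P=\{(s_i,\Lt_i)\}$ be a Poisson process of looptrees on the circle $\R/\ell\Z$, with intensity $ds\otimes\N$. For a loop $C_u$ of $\Lt$, let $\mathcal P_u$ be the collection of its branches with their positions. In both cases we write $\sigma_i$ and $h_i$ for the mass and the height of the $i$th branch, and we put
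\[
\Sigma=\sum_i\sigma_i,\qquad h^*=\sup_ih_i,\qquad M=\sup_{i\ne j}\big(h_i+h_j+d(s_i,s_j)\big).
\]
By \eqref{eq:NH}, only finitely many $h_i$ exceed any positive level. We use the Mecke formula for Poisson processes \cite[Chapter 4]{LP18} throughout.

\begin{lemma}\label{lem:palm}
Let $\Lt^t$ denote $\Lt$ re-rooted at the image of $t$. For measurable $G\ge0$,
\begin{equation}\label{eq:palm1}
\N\Big[\sum_uG(\Delta_u,\mathcal P_u)\Big]=\int\Pi(d\ell)\,\N\Big[\int_0^\sigma dt\ \E_\ell\,G\big(\ell,\mathcal P\cup\{(0,\Lt^t)\}\big)\Big].
\end{equation}
If $G$ depends only on $\ell$ and the triples $(s_i,\sigma_i,h_i)$, and is invariant under rotations, then
\begin{equation}\label{eq:palm2}
\N\Big[\sum_uG(\Delta_u,\mathcal P_u)\Big]=\int\frac{\Pi(d\ell)}{\ell}\,\E_\ell\big[\Sigma\,G(\ell,\mathcal P)\big].
\end{equation}
\end{lemma}
\begin{proof}
By the compensation formula, we may replace the sum over jumps by inserting a jump of size $\ell$ at a time $t<\sigma$, with intensity $dt\,\Pi(d\ell)$. By the strong Markov property, the path then makes an independent descent from $X_t+\ell$ to $X_t$, and afterwards continues as it would have from $X_t$. The excursions of the descent above its infimum form the process $\mathcal P$. The description of the branches in Section \ref{sec:looptrees} gives \eqref{eq:palm1}.

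By Proposition \ref{prop:known}(iii), the right side of \eqref{eq:palm1} equals
\[
\int\Pi(d\ell)\,\N\big[\sigma\,\E_\ell\,G(\ell,\mathcal P\cup\{(0,\Lt)\})\big].
\]
By the Mecke formula and rotation invariance, the integrand is $\ell^{-1}\E_\ell[\sum_i\sigma_iG(\ell,\mathcal P)]$.
\end{proof}

For a branch $j$, let $S_j$ be the null set \eqref{eq:S}, computed inside that branch with $x$ equal to its root.

\begin{lemma}\label{lem:generic}
The following hold $\N$-almost everywhere for every loop, where $\ell$ denotes its length.
\begin{enumerate}[(a)]
\item For every $i$, there is $j\ne i$ with $h_j+d(s_i,s_j)>\ell/2$.
\item For distinct $i,j$, we have $\frac12\big(h_j-h_i-d(s_i,s_j)\big)\notin S_j$.
\item For distinct $i,j,k$, we have $2h_k\ne h_i+h_j+d(s_i,s_j)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use \eqref{eq:palm1} and the Mecke formula. For (a), the number of points of $\mathcal P$ whose height exceeds their distance to the antipode of $s_i$ is Poisson with mean $2\int_0^{\ell/2}\N(H>s)\,ds$. This is infinite, because $\N(H>s)=(\alpha-1)/(2s)$. For (b) and (c), at least one of $s_i,s_j$ is uniform and independent of the branches themselves. So $d(s_i,s_j)$ has a conditional density and avoids any given null set.
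\end{proof}

The same argument proves (a) under $\Pb_\ell$. By (a), we have $M>\ell/2$, and $M$ is the supremum of $d(y,z)$ over pairs with different projections on the loop. Two points of the same branch are within distance $2h^*$ of each other. Hence, for any loop,
\begin{equation}\label{eq:centralM}
2h^*<D\iff2h^*<M,\qquad\text{and in this case }D=M.
\end{equation}

\subsection{Proof of Theorem \ref{thm:central}}
By scaling it is enough to work under $\N$. Call a loop central if it satisfies \eqref{eq:centralM}.

\emph{Uniqueness.} Let $C_v$ be central, and let $C_u$ be another loop, contained in the branch of $C_v$ rooted at $x'$. Take two points at distance $D$. They have different projections on $C_v$, and one of them, say $y$, satisfies $\pi_vy\ne x'$ and $d(y,x')\ge D/2$. Indeed, if one of the two projects to $x'$, then it is at distance less than $D/2$ from $x'$ and we take the other. Otherwise we take the one further from $x'$.

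The point $y$ lies in the branch of $C_u$ that contains $C_v$. Its distance to the root of that branch is at least $d(y,x')\geq D/2$. So $C_u$ is not central.

\emph{Existence.} Take $y,z$ with $d(y,z)=D$, and let $C_u$ be any loop between them. By Lemma \ref{lem:generic}(a) and maximality, $y$ and $z$ lie in distinct branches $i$ and $j$ of $C_u$, at distances $h_i$ and $h_j$ from their roots. Thus
\[
D=h_i+h_j+d(s_i,s_j),\qquad I_u(y,z)=(h_i,\,D-h_j).
\]

Suppose that $D/2\in K(y,z)$. Since $K(y,z)$ is null, we can choose $C_u$ and $C_v$ between $y$ and $z$ with $I_u(y,z)$ to the left of $D/2$ and $I_v(y,z)$ to its right. Let $x=\pi_uz$, so that $d(y,x)=D-h_j$. The loops between $x$ and $\pi_vx$ are exactly the loops between $y$ and $z$ that come after $C_u$ and before $C_v$. Therefore
\[
\tfrac12\big(h_j-h_i-d(s_i,s_j)\big)=D/2-d(y,x)\in K(x,\pi_vx)\subset S_j .
\]
This contradicts Lemma \ref{lem:generic}(b).

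So $D/2\in I_u(y,z)$ for some $u$, and for this loop $h_i,h_j<D/2$. For any other branch $k$, add the inequalities $h_k+h_i+d(s_k,s_i)\le D$ and $h_k+h_j+d(s_k,s_j)\le D$. By the triangle inequality, we get $2h_k\le D$. Equality is excluded by Lemma \ref{lem:generic}(c). Since $h^*$ is attained, $C_u$ is central. \qed

\section{The law of the diameter}\label{sec:diam}
\subsection{Reduction to a single circle}
Apply \eqref{eq:palm2} with $G=\Sigma^{-1}g(\Sigma,M)\one\{2h^*<M\}$. By Theorem \ref{thm:central} and \eqref{eq:centralM}, for measurable $g\ge0$,
\begin{equation}\label{eq:master}
\N\big[\sigma^{-1}g(\sigma,D)\big]=\int\frac{\Pi(d\ell)}{\ell}\,\E_\ell\big[g(\Sigma,M);\,2h^*<M\big].
\end{equation}

\begin{proposition}\label{prop:reduction}
For $q\ge0$ and $\delta>0$,
\[
\N\big[\sigma^{-1}e^{-q\sigma};D>\delta\big]=\int_{q^{1/\alpha}}^{v_q(\delta)}(w^\alpha-q)\,dw+\int\frac{\Pi(d\ell)}{\ell}\,\E_\ell\big[e^{-q\Sigma};\,2h^*\le\delta<M\big].
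\]
\end{proposition}
\begin{proof}
We drop the index $q$. The event $\{2h^*<M,\ M>\delta\}$ is the disjoint union of $\{2h^*\le\delta<M\}$ and $\{\delta<2h^*<M\}$. By \eqref{eq:master}, it remains to compute the contribution of the second event. By \eqref{eq:NH},
\begin{equation}\label{eq:hstar}
\E_\ell\big[e^{-q\Sigma};\,2h^*\le x\big]=e^{-\ell v(x)} .
\end{equation}

The event $M\le2h^*$ occurs if and only if some $i$ satisfies $h_j+d(s_i,s_j)\le h_i$ for all $j\ne i$. Such an $i$ is unique, and $h_i=h^*$. If $2h_i=x$, the Mecke formula assigns to the remaining points the weight
\[
\exp\Big(-2\int_0^{\ell/2}v(x-2s)\,ds\Big)=\frac{W(x-\ell)}{W(x)},
\]
where both sides are read as zero when $\ell\ge x$. Subtracting this contribution from \eqref{eq:hstar}, we obtain
\[
\E_\ell\big[e^{-q\Sigma};\,\delta<2h^*<M\big]=\ell\int_\delta^\infty\big(-v'(x)\big)\Big(e^{-\ell v(x)}-\frac{W(x-\ell)}{W(x)}\Big)dx .
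\]
The integrand is non-negative because $v$ decreases. By \eqref{eq:LK} and Lemma \ref{lem:W}(ii), the last bracket has $\Pi$-integral $v(x)^\alpha-q$. Now use Tonelli's theorem and substitute $w=v(x)$.
\end{proof}

Define
\[
\widetilde T(L,c)=\E_{2L}\big[e^{-q\Sigma};\ \max(M,2h^*)\le L+c\big].
\]
This vanishes for $c\le0$, since $M>L$. By \eqref{eq:hstar}, the expectation in Proposition \ref{prop:reduction} equals $e^{-\ell v_q(\delta)}-\widetilde T(\ell/2,\delta-\ell/2)$. Theorem \ref{thm:diam} therefore follows from the next result.

\subsection{The antipodal constraint}
\begin{proposition}\label{prop:T}
For $q\ge0$ and $c,\lambda>0$, equation \eqref{eq:riccati} has a unique bounded solution. The function $\widetilde T(\cdot,c)$ is continuous, and its Laplace transform is the right side of \eqref{eq:T}.
\end{proposition}
\begin{proof}
Let $V(y)=v_q(2y)$ for $y>0$ and $V(y)=\infty$ for $y\le0$. Put $f=-V'$ and $U(y)=V(y)+V(c-y)$. By \eqref{eq:NH}, we have $\N[e^{-q\sigma};H\in dh]=f(h)\,dh$. For any continuous $\varphi$ on the circle $\R/2L\Z$, we also have
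\begin{equation}\label{eq:void}
\E_{2L}\big[e^{-q\Sigma};\ h_i\le\varphi(s_i)\text{ for all }i\big]=\exp\Big(-\int_0^{2L}V(\varphi(s))\,ds\Big).
\end{equation}

\emph{Step 1: a Lipschitz envelope.} Let $F(s)=\sup_i(h_i-d(s,s_i))$. For any $i$ and $j$, possibly equal,
\[
\max_s\big(h_i-d(s,s_i)+h_j-d(s+L,s_j)\big)=h_i+h_j+d(s_i,s_j)-L .
\]
So the event defining $\widetilde T$ is
\[
\mathcal E=\{F(s)+F(s+L)\le c\text{ for all }s\}.
\]

\emph{Step 2: a canonical separating curve.} Call $(s_i,h_i)$ a \emph{peak} if $h_i>c/2$ and $h_i>h_j-d(s_i,s_j)$ for all $j\ne i$. There are finitely many peaks, and they determine $(F-c/2)_+$.

For a finite set $A$ of points of height greater than $c/2$, let $F_A$ be its envelope and let $O_A=\{F_A>c/2\}$. Call $A$ \emph{admissible} if each of its points is a peak of $A$ and $O_A\cap(O_A+L)=\emptyset$. In that case, put
\[
\varphi_A(s)=\tfrac c2+\big(F_A(s)-\tfrac c2\big)_+-\big(F_A(s+L)-\tfrac c2\big)_+ .
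\]
The last two terms are never both non-zero, so $\varphi_A$ is $1$-Lipschitz. It also satisfies $\varphi_A(s)+\varphi_A(s+L)=c$.

Suppose that $\mathcal E$ occurs and that $A$ is the set of peaks. Then $A$ is admissible and $F\le\varphi_A$. Conversely, suppose that $A$ is an admissible subset of the configuration and that all other points lie below the graph of $\varphi_A$. Then $F\le\varphi_A$, because $\varphi_A$ is $1$-Lipschitz. So $\mathcal E$ occurs and, up to null events, $A$ is the set of peaks. The Mecke formula and \eqref{eq:void} now give
\begin{equation}\label{eq:expansion}
\widetilde T(L,c)=\sum_{n\ge0}\frac1{n!}\int\one\{A\text{ is admissible}\}\,e^{-\int_0^LU(\varphi_A(s))\,ds}\prod_{k=1}^nf(h_k)\,ds_k\,dh_k ,
\end{equation}
where $A=\{(s_k,h_k):1\le k\le n\}$.

\emph{Step 3: the weight of one arc.} Above each component of $O_A$, the graph of $F_A$ is a path with slopes $\pm1$ that starts and ends at level $c/2$. We call such a path a \emph{mountain}, and allow any base level $y\in[c/2,c)$.

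A mountain is specified by its left endpoint, its peak heights $h_1,\dots,h_n$ and its valley heights $w_k\in(y,h_k\wedge h_{k+1})$, for $1\le k<n$. Consecutive peaks are at horizontal distance $h_k+h_{k+1}-2w_k$. So the change from peak positions to these variables has Jacobian $2^{n-1}$. Give a mountain $\varphi$ the weight
\[
e^{-\int U(\varphi(s))\,ds}\prod_{k=1}^nf(h_k)\,dh_k\prod_{k=1}^{n-1}2\,dw_k ,
\]
which vanishes if some $h_k>c$. Let $g_y(t)\,dt$ be the total weight of mountains with base $y$ and width in $dt$, and put $R(y)=\int_0^\infty e^{-\lambda t}g_y(t)\,dt$.

Let $\Lambda$ be a primitive of $2(\lambda+U)$. Explicitly, we may take
\[
e^{\Lambda(y)}=e^{2\lambda y}\,\frac{W_q(2y)}{W_q(2c-2y)},
\]
which tends to infinity as $y\uparrow c$. A mountain either has a single peak, at some height $w$, or it splits at its lowest valley $w$ into two mountains with base $w$. In both cases its two outer slopes between levels $y$ and $w$ contribute the factor $e^{\Lambda(y)-\Lambda(w)}$. Hence
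\begin{equation}\label{eq:integral}
R(y)=\int_y^ce^{\Lambda(y)-\Lambda(w)}\big(f(w)+2R(w)^2\big)\,dw .
\end{equation}
Moreover, $R$ is the increasing limit of the iterates of this equation started from $0$.

Since $U\ge V$, we have $(e^{-\Lambda}V)'\le-e^{-\Lambda}(f+2V^2)$. So $V$ is a supersolution of \eqref{eq:integral}, and by induction on the iterates,
\begin{equation}\label{eq:RV}
0\le R\le V\qquad\text{on }[c/2,c).
\end{equation}
Differentiating \eqref{eq:integral} gives \eqref{eq:riccati}. Conversely, every bounded solution of \eqref{eq:riccati} satisfies \eqref{eq:integral}, because $e^{-\Lambda(y)}\to0$ as $y\uparrow c$. It therefore equals $R$, by Gronwall's inequality.

\emph{Step 4: summing over arcs.} Admissibility says that the components of $O_A$ project to disjoint arcs of $\R/L\Z$. A configuration of $k$ disjoint mountains on $\R/L\Z$ has $2^k$ lifts to $\R/2L\Z$. All of them are admissible, and they have the same weight in \eqref{eq:expansion} because $U(y)=U(c-y)$. Between the arcs, $\varphi_A=c/2$. Writing $e(t)=e^{-2V(c/2)t}$ and $g=g_{c/2}$, we obtain
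\[
\widetilde T(L,c)=e(L)+\sum_{k\ge1}\frac Lk\,(2g*e)^{*k}(L).
\]
Here the factor $L/k$ accounts for the position of a distinguished mountain and for the $k$ ways to distinguish one.

Let $b=\lambda+2V(c/2)$ and $r=2R(c/2)$. By \eqref{eq:RV}, we have $r<b$. Each convolution $(2g*e)^{*k}$ is continuous and at most $e^{\lambda L}r^kb^{1-k}$. So the series converges locally uniformly, and $\widetilde T(\cdot,c)$ is continuous. Finally,
\[
\int_0^\infty e^{-\lambda L}\,\widetilde T(L,c)\,dL=\frac1b-\frac{\partial}{\partial\lambda}\sum_{k\ge1}\frac1k\Big(\frac rb\Big)^k=\frac{\partial}{\partial\lambda}\log(b-r). \qedhere
\]
\end{proof}

\begin{remark}\label{rmk:linear}
The substitution $\lambda+U-2R=-\psi'/\psi$ turns \eqref{eq:riccati} into
\[
\psi''(y)=\Big(\big(\lambda+V(y)+V(c-y)\big)^2+V'(y)+V'(c-y)\Big)\psi(y).
\]
The argument of the logarithm in \eqref{eq:T} is then $-\psi'(c/2)/\psi(c/2)$. When $q=0$, we have $V(y)=(\alpha-1)/(2y)$, and this is a spheroidal wave equation in normal form.
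\end{remark}

\section{Tail estimates}\label{sec:tails}
In this section we prove Theorem \ref{thm:tails}. Since $H_\alpha\le D_\alpha\le2H_\alpha$, in each regime it suffices to bound the probability for $D_\alpha$ from above and the probability for $H_\alpha$ from below.

\subsection{Upper tails}
We first show that
\begin{equation}\label{eq:upper}
\N\big[\sigma^{-1}e^{-\sigma};D>\delta\big]\le e^{-2\delta+o(\delta)}\qquad\text{as }\delta\to\infty,
\end{equation}
using Proposition \ref{prop:reduction} with $q=1$. The first term there is $O((v_1(\delta)-1)^2)$, which is small enough by Lemma \ref{lem:W}(iii). We split the second term at $\ell=1$.

On $\{2h^*\le\delta<M\}$, there are two branches with $2h_i,2h_j\in(\delta-\ell,\delta]$. For $\ell\le1$, the Mecke formula therefore bounds the expectation by
\[
\ell^2\big(v_1(\delta-\ell)-v_1(\delta)\big)^2\le C\ell^4e^{-2\delta}.
\]
The function $\ell^4$ is integrable against $\ell^{-1}\Pi(d\ell)$ on $(0,1]$.

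For $\ell>1$, use $M\le\ell/2+h^{(1)}+h^{(2)}$, where $h^{(1)}$ and $h^{(2)}$ are the two largest heights. Let $\theta\in(0,1)$. By Lemma \ref{lem:W}(iii), $B=\N[e^{-\sigma+2\theta H};H>1]$ is finite. Distinguish whether zero, one or two of $h^{(1)},h^{(2)}$ exceed $1$. Since $\E_\ell[e^{-\Sigma}]=e^{-\ell}$, the Mecke formula gives
\[
\E_\ell\big[e^{-\Sigma};M>\delta\big]\le e^{-2\theta\delta+\theta\ell}\,\E_\ell\big[e^{-\Sigma+2\theta(h^{(1)}+h^{(2)})}\big]\le e^{-2\theta\delta-(1-\theta)\ell}\big(e^{2\theta}+B\ell\big)^2 .
\]
Integrating over $\ell>1$ and letting $\theta\uparrow1$ proves \eqref{eq:upper}.

Given $x$, put $s=(2x/\alpha)^{\alpha/(\alpha-1)}$ and $\delta=xs^{1/\alpha}=\alpha s/2$. Restrict the left side of \eqref{eq:upper} to $\sigma\in[s,s+1]$. By scaling and monotonicity,
\[
\Pb(D_\alpha>x)\le Cs^{3}e^{s}\,e^{-2\delta+o(\delta)}=e^{-(\alpha-1)s+o(s)} .
\]

For the lower bound, Lemma \ref{lem:W}(iii) and scaling give
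\[
\N[e^{-q\sigma};H>1]=q^{1/\alpha}\big(v_1(2q^{1/\alpha})-1\big)=\exp\big(-(2+o(1))q^{1/\alpha}\big),\qquad q\to\infty .
\]
De Bruijn's Tauberian theorem \cite[Theorem 4.12.9]{BGT87} then yields
\[
-\log\N\big(\sigma\le x^{-\alpha},\,H>1\big)\sim(\alpha-1)(2x/\alpha)^{\alpha/(\alpha-1)},\qquad x\to\infty .
\]
By scaling, the $\N$-measure on the left is a constant multiple of $J(x)=\int_x^\infty\Pb(H_\alpha>y)\,dy$. Since $x\,\Pb(H_\alpha>x)\ge J(x)-J(2x)$, the required lower bound follows.

\subsection{Lower tails}
Bertoin \cite[Theorem 2]{Ber97} proved the following. For $X$ started inside $(0,1)$, the probability of staying in $(0,1)$ up to time $s$ is asymptotic to a positive multiple of $e^{-\lambda_\alpha s}$. By the Markov property under $\N$ at time $1$ and Fatou's lemma,
\[
\liminf_{s\to\infty}e^{\lambda_\alpha s}\,\N(\sigma>s,\ \sup X\le1)>0 .
\]
By Theorem \ref{thm:height} and scaling, this $\N$-measure is at most $\N(\sigma>s)\,\Pb(2H_\alpha\le s^{-1/\alpha})$. This gives the lower bound for $\Pb(2H_\alpha\le x)$.

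For the upper bound, fix $\lambda\in(0,\lambda_\alpha)$. For $x\le1$, the function $q\mapsto v_q(x)$ is analytic in a neighbourhood of $[-\lambda,\infty)$. Its derivative for $q>0$ is the Laplace transform $\N[\sigma e^{-q\sigma};2H\le x]$. The Laplace transform of a positive measure is singular at its abscissa of convergence \cite[Chapter II, Theorem 5b]{Wid41}, so \eqref{eq:NH} extends to $q=-\lambda$ for $x\le1$. Consequently:
\begin{itemize}
\item $\E_\ell[e^{\lambda\Sigma};2h^*\le1]=e^{-\ell v_{-\lambda}(1)}$ is bounded for $\ell\le2$;
\item the measure $\N[e^{\lambda\sigma};2H\in\cdot\,]$ has a bounded density on $[1/4,1]$.
\end{itemize}

By \eqref{eq:master} and the inequality $M>\ell/2$,
\[
\N\big[\sigma^{-1}e^{\lambda\sigma};\ \tfrac12<D\le1\big]=\int_0^2\frac{\Pi(d\ell)}{\ell}\,\E_\ell\big[e^{\lambda\Sigma};\ 2h^*<M,\ \tfrac12<M\le1\big].
\]
The expectation is bounded, by the first point above. If $\ell<1/4$, the event forces two branches with $2h_i,2h_j\in(M-\ell,M)\subset[1/4,1]$. These two values differ by less than $\ell$. By the Mecke formula and both points above, the expectation is then at most $C\ell^3$. So the integral is finite.

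It follows that $\N(\sigma>s,\ \frac12<D\le1)\le Ce^{-\lambda's}$ for any $\lambda'\in(0,\lambda)$ and all $s\ge1$. By scaling,
\[
\N(\sigma>s,\ D\le1)=\sum_{k\ge0}2^k\,\N\big(\sigma>2^{k\alpha}s,\ \tfrac12<D\le1\big)\le Ce^{-\lambda's},\qquad s\ge1 .
\]
The left side is at least $\mathsf n((s,s+1])\,\Pb(D_\alpha\le(s+1)^{-1/\alpha})$. Taking $s+1=x^{-\alpha}$ and letting $\lambda'\uparrow\lambda_\alpha$ gives
\[
\limsup_{x\downarrow0}x^\alpha\log\Pb(D_\alpha\le x)\le-\lambda_\alpha .
\]
This completes the proof of Theorem \ref{thm:tails}. \qed

\end{document}
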